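\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Condition}{Condition}[section]
\numberwithin{equation}{section}
\newcommand{\Second}{\textup{I}\!\textup{I}}
\newcommand{\R}{\mathbb{R}}

\title[A short asymptotic analysis of LLE]{Fit locally without eigenvectors:
a short asymptotic analysis of locally linear embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu and Wu determined the pointwise asymptotics of locally linear embedding (LLE)
on a closed manifold for every order of regularization. We give a short,
self-contained proof of their variance, bias and convergence theorems. It replaces
the eigenvector perturbation analysis of the local covariance matrix with one
inequality for affine functions, which follows from the equivalence of norms on
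polynomials. The proof needs less smoothness of the density and a weaker bandwidth
condition. For the regularization that yields the Laplace--Beltrami operator, it
improves the stochastic error by a factor of the bandwidth.
\end{abstract}

\maketitle

\section{Introduction}

Many nonlinear dimension reduction methods build a matrix from small neighborhoods
in a point cloud. When the points lie on a manifold, a first question about such a
method is which differential operator its matrix approximates. Locally linear
embedding (LLE), due to Roweis and Saul \cite{RS}, builds its matrix by writing each
point as a regularized affine combination of its neighbors. Goldberg and Ritov
\cite{GR} and Ting, Huang and Jordan \cite{THJ} observed that the resulting weights
are sensitive to the extrinsic geometry.

Wu and Wu \cite{WW} answered the question for $n$ points on a closed
$d$-dimensional manifold, neighborhoods of radius $\epsilon$, and the regularizer
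$n\epsilon^{d+\rho}$ with any $\rho\in\R$. Their result has three parts: a variance
bound, a bias expansion, and convergence to the Laplace--Beltrami operator when
$\rho=3$ \cite[Theorems 3.1--3.3]{WW}. The proof expands the local covariance matrix
to order $\epsilon^{d+6}$, applies degenerate perturbation theory to its eigenpairs,
and follows the population and sample eigenvectors through three geometric cases.
The later papers \cite{MSWW,WW2,KW} also work with these eigenpairs. Among them,
\cite{WW2} allows a boundary and a $C^2$ density, but treats only $\rho=3$.

In this paper we prove all three parts, for every $\rho$, without computing an
eigenpair. The LLE average of a function is the intercept of a local ridge
regression. Our main observation, Proposition \ref{prop:key}, is that the ridge norm
of an affine function controls its supremum on the neighborhood, however degenerate
the covariance matrix is. The reason is that the function is a polynomial in normal
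coordinates, up to a remainder that the penalty absorbs. The variance bound then
follows from Bernstein's inequality, and the bias expansion from the vanishing of
odd moments of a ball.

Several ingredients are borrowed. The kernel formula for LLE and its resemblance to
locally linear regression are in \cite[Sections 2 and 6]{WW}; see also \cite{CW}.
Ting and Jordan \cite{TJ} view LLE as a linear smoother with ridge-penalized weights,
without treating stochastic convergence. Norm equivalence on polynomials is a standard
tool for local polynomial estimators \cite[Section 1.6]{Ts}. Our variance argument
is the usual one for least squares with bounded leverage, as in Hsu, Kakade and Zhang
\cite{HKZ} and Cohen, Davenport and Leviatan \cite{CDL}. What we add is that the
leverage bound holds automatically for LLE, uniformly over the manifold, and that
the same inequality yields the bias. The proofs of the theorems use only textbook
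facts about normal coordinates and the scalar Bernstein inequality.

Section \ref{sec:review} rewrites LLE as a regression, and Section \ref{sec:main}
states the results. Section \ref{sec:example} shows by an example that the variance
rate requires some regularity of the test function. Section \ref{sec:conclusion}
concludes. The proofs are in Appendices \ref{app:key}--\ref{app:var}, and Appendix
\ref{app:cases} checks that the three cases of \cite{WW} are covered.

We write $\nu(h)=\int h\,d\nu$, and $|\cdot|$ for the Euclidean norm. Positive
constants $C$, and those implied by $O(\cdot)$, may depend on the manifold, the
density, $\rho$ and the test function. They do not depend on $n$ or $\epsilon$, nor
on the base point unless we say so. The bandwidth $\epsilon$ is always sufficiently
small. Table \ref{tab} lists the recurring symbols.

\begin{table}[ht]
\caption{Recurring symbols.}\label{tab}
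\begin{tabular}{|l|l|}
\hline
$x$, $z$ & base point, and the function $z(y)=y-x$\\
$B$, $\|h\|_\infty$ & the set $\{y\in M:|y-x|\le\epsilon\}$, and $\sup_B|h|$\\
$U$ & closed unit ball of $T_xM\subset\R^p$\\
$\mathbb E_\theta$ & average over the unit sphere $S^{d-1}\subset T_xM$\\
$\Second$ & second fundamental form at $x$\\
$\sigma$ & $\int_Us_1^2\,ds=|S^{d-1}|/(d(d+2))$\\
$\lambda$, $\delta$ & $\epsilon^\rho$, and $\sqrt{\log n/(n\epsilon^d)}$\\
\hline
\end{tabular}
\end{table}

\section{Review of LLE as a ridge regression}\label{sec:review}

Let $x_1,\dots,x_n\in\R^p$ and fix $x=x_k$. Let $x_{k,1},\dots,x_{k,N}$ be the other
data points within distance $\epsilon$ of $x$, and let $G$ be the $p\times N$ matrix
with columns $x_{k,j}-x$. For a regularizer $c>0$, the LLE weight vector $w_k$ is the
multiple of $(G^\top G+cI)^{-1}\mathbf 1$ whose entries sum to one. We study
\[
Q_nf(x_k):=\sum_{j=1}^Nw_k(j)f(x_{k,j}).
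\]

Given $\lambda>0$ and a nonzero finite measure $\nu$ of compact support, put
\begin{equation}\label{eq:T}
T_\nu=\big(\nu(zz^\top)+\lambda I\big)^{-1}\nu(z),\qquad K_\nu=1-T_\nu\cdot z .
\end{equation}
If $\nu$ gives mass $\lambda/c$ to each neighbor, then
$T_\nu=(GG^\top+cI)^{-1}G\mathbf 1$, and multiplying out gives
$(G^\top G+cI)(\mathbf 1-G^\top T_\nu)=c\mathbf 1$. For this $\nu$, therefore,
\begin{equation}\label{eq:Qn}
Q_nf(x)=\nu(K_\nu f)/\nu(K_\nu).
\end{equation}

For general $\nu$, give the affine functions $\ell=a+b\cdot z$ on $\R^p$ the inner
product
\[
\langle\ell,\ell'\rangle_\nu=\nu(\ell\ell')+\lambda\,b\cdot b'.
\]
The \emph{ridge fit} of a bounded function $f$ is the affine function $R_\nu f$
defined by
\begin{equation}\label{eq:ridge}
\langle R_\nu f,\ell\rangle_\nu=\nu(f\ell)\quad\text{for all affine }\ell .
\end{equation}
The map $R_\nu$ is linear and fixes constants.

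\begin{proposition}\label{prop:ridge}
The function $K_\nu$ is orthogonal to $b\cdot z$ for every $b\in\R^p$. Moreover,
\[
\nu(K_\nu)=\|K_\nu\|_\nu^2>0
\qquad\text{and}\qquad
\nu(K_\nu f)/\nu(K_\nu)=(R_\nu f)(x).
\]
\end{proposition}

\begin{proof}
Equation \eqref{eq:T} says that
\begin{equation}\label{eq:normal}
\nu(K_\nu z)=\lambda T_\nu ,
\end{equation}
which is the orthogonality. Hence $\langle K_\nu,\ell\rangle_\nu=\ell(x)\,\nu(K_\nu)$
for all affine $\ell$. Take $\ell=K_\nu$, which equals $1$ at $x$, and then
$\ell=R_\nu f$.
\end{proof}

\section{Asymptotic behavior of LLE}\label{sec:main}

\subsection{Manifold setup}
Let $M\subset\R^p$ be a smooth compact $d$-dimensional submanifold without boundary.
Let $x_1,\dots,x_n$ be independent samples from a positive density $P\in C^2(M)$;
in \cite{WW} the density is $C^5$. Fix $\rho\in\R$, and set $c=n\epsilon^{d+\rho}$
and $\lambda=\epsilon^\rho$. Define
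\[
\mu(h)=\frac1{\epsilon^d}\int_BhP\,dV,\qquad
\mu_n(h)=\frac1{n\epsilon^d}\sum_{j=1}^Nh(x_{k,j}),
\]
the first for any $x\in M$ and the second for $x=x_k$. We omit the subscript $\nu$
when $\nu=\mu$, and shorten it to $n$ when $\nu=\mu_n$. Formula \eqref{eq:Qn} holds
with $\nu=\mu_n$, and its population version is
\[
Qf(x):=\mu(Kf)/\mu(K).
\]
This is the operator $Q$ of \cite{WW}. There the inverse in \eqref{eq:T} is
restricted to the range of $\mu(zz^\top)$, which changes nothing because that range
contains $\mu(z)$.

We use the rescaled normal coordinates $y=\exp_x(\epsilon s)$, $s\in T_xM$. For each
fixed $m$, Taylor's theorem and compactness give, for $|s|\le2$,
\begin{equation}\label{eq:taylor}
z=\sum_{j=1}^m\epsilon^j\phi_j(s)+O(\epsilon^{m+1}),\qquad
\phi_1(s)=s,\quad\phi_2(s)=\tfrac12\Second(s,s)\perp T_xM .
\end{equation}
Here $\phi_j$ is an $\R^p$-valued homogeneous polynomial of degree $j$. We never
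need a formula for $\phi_j$ when $j\ge3$.

\subsection{Local structure of affine functions}
The next inequality, proved in Appendix \ref{app:key}, takes the place of the
spectral analysis of the local covariance matrix.

\begin{proposition}\label{prop:key}
For every $x\in M$ and every affine function $\ell=a+b\cdot z$,
\[
\|\ell\|_\infty+\sum_{j=1}^3\epsilon^j\max_U|b\cdot\phi_j|\le C\|\ell\| .
\]
\end{proposition}

A geometric hypothesis is needed only for the bias, and only when $\rho>6$. Let
$V_x$ be the linear span of the values of $\phi_1$, $\phi_2$ and $\phi_3$.

\begin{Condition}\label{cond}
Some neighborhood of $x$ in $M$ is contained in $x+V_x$.
\end{Condition}

Each of the three cases assumed in \cite[Condition 3.1]{WW} implies this condition;
see Appendix \ref{app:cases}.

\subsection{Variance analysis}
Let $\omega_f(\epsilon)=\sup\{|f(y)-f(y')|:y,y'\in M,\ |y-y'|\le\epsilon\}$, and
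recall that $\delta=\sqrt{\log n/(n\epsilon^d)}$.

\begin{theorem}\label{thm:var}
Let $\rho\in\R$ and $f\in C(M)$, and suppose that $\epsilon\to0$ and $\delta\to0$ as
$n\to\infty$. For large $n$, with probability greater than $1-n^{-2}$, every $k$
satisfies
\begin{equation}\label{eq:var1}
|Q_nf(x_k)-Qf(x_k)|\le C\delta\,\omega_f(\epsilon).
\end{equation}
If $f\in C^2(M)$, then on the same event we also have
\begin{equation}\label{eq:var2}
|Q_nf(x_k)-Qf(x_k)|\le C\delta\,(\epsilon^2+\epsilon^{\rho-1}).
\end{equation}
\end{theorem}

The proof is in Appendix \ref{app:var}. In comparison, \cite[Theorem 3.1]{WW} assumes
$\delta/\epsilon\to0$ and gives $O(\epsilon^\alpha\delta)$, where $\alpha\in[0,1]$
depends on $\rho$ and on the geometric case. For Lipschitz $f$, \eqref{eq:var1} gives
$\alpha=1$ for every $\rho$ and every $M$. The statement in \cite{WW} asks only that
$f$ be continuous, although its proof differentiates $f$ twice. Section
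\ref{sec:example} shows that its rate can fail for merely continuous $f$.

\subsection{The kernel function}
Since $K(x)=1$, Propositions \ref{prop:ridge} and \ref{prop:key} show that the
denominator of $Q$ never degenerates:
\begin{equation}\label{eq:denom}
\mu(K)=\|K\|^2\ge1/C .
\end{equation}
To describe $K$ itself, put
\begin{gather*}
\mathfrak N_0=\mathbb E_\theta\,\Second(\theta,\theta),\qquad
\Lambda=\frac{d(d+2)}{4(d+4)}\,
\mathbb E_\theta\big[\Second(\theta,\theta)\Second(\theta,\theta)^\top\big],\\
\tau=\Big(\frac2d\Lambda+\frac{2(d+2)}{P(x)|S^{d-1}|}\,\epsilon^{\rho-4}I\Big)^{-1}
\mathfrak N_0 .
\end{gather*}
The matrix $\Lambda$ is positive semidefinite. Its range $W_x$ is the span of the
values of $\phi_2$, so $W_x$ contains $\mathfrak N_0$, and hence $\tau$. As $\Lambda$
is positive definite on $W_x$,
\begin{equation}\label{eq:tau}
\tau=O(\epsilon^{4-\rho})\ \text{ uniformly in $x$},\qquad
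\tau=O(1)\ \text{ for each fixed $x$}.
\end{equation}

\begin{proposition}\label{prop:kernel}
Fix $x\in M$. Suppose that $\rho\le6$ or that Condition \ref{cond} holds. Then
\[
K=1-\tau\cdot\phi_2(s)+O(\epsilon)\quad\text{on }B .
\]
The estimate is uniform in $x$ if $\rho\le4$, and may depend on $x$ otherwise.
\end{proposition}

\subsection{Bias analysis}
Define
\begin{gather*}
\mathfrak H_f=\mathbb E_\theta\big[\nabla^2f(x)(\theta,\theta)\,
\Second(\theta,\theta)\big],\\
\gamma=\frac{\lambda}{\sigma P(x)\epsilon^2+\lambda},\qquad
D=1-\frac{d}{2(d+2)}\,\tau\cdot\mathfrak N_0 .
\end{gather*}

\begin{theorem}\label{thm:bias}
Fix $x\in M$ and $f\in C^3(M)$. Suppose that $\rho\le6$ or that Condition \ref{cond}
holds. Then $D\ge1/C$ and
\[
Qf(x)-f(x)=(\mathfrak C_1+\mathfrak C_2)\epsilon^2+O(\epsilon^3),
\]
where
\[
\mathfrak C_1=\frac1{(d+2)D}\Big(\frac{\Delta f(x)}2
+\gamma\,\frac{\nabla f(x)\cdot\nabla P(x)}{P(x)}\Big),\qquad
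\mathfrak C_2=-\frac{d\,\tau\cdot\mathfrak H_f}{4(d+4)D}.
\]
The estimates are uniform in $x$ if $\rho\le4$, and may depend on $x$ otherwise.
\end{theorem}

Proposition \ref{prop:kernel} and Theorem \ref{thm:bias} are proved in Appendix
\ref{app:bias}. In a basis that diagonalizes $\Lambda$, this one formula becomes the
three formulas of \cite[Theorem 3.2]{WW}; see Appendix \ref{app:cases}.

\subsection{Convergence of LLE}

\begin{theorem}\label{thm:conv}
Let $\rho=3$ and $f\in C^3(M)$, and suppose that $\epsilon\to0$ and $\delta\to0$ as
$n\to\infty$. For large $n$, with probability greater than $1-n^{-2}$, every $k$
satisfies
\[
\frac1{\epsilon^2}\Big[\sum_{j=1}^Nw_k(j)f(x_{k,j})-f(x_k)\Big]
=\frac{\Delta f(x_k)}{2(d+2)}+O(\epsilon)
+O\Big(\frac{\sqrt{\log n}}{n^{1/2}\epsilon^{d/2}}\Big).
\]
\end{theorem}

\begin{proof}
For $\rho=3$, both $\gamma$ and $\tau$ are $O(\epsilon)$ uniformly in $x$. Theorem
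\ref{thm:bias} thus gives $Qf-f=\epsilon^2\Delta f/(2(d+2))+O(\epsilon^3)$ uniformly
on $M$, and \eqref{eq:var2} gives $Q_nf(x_k)-Qf(x_k)=O(\epsilon^2\delta)$.
\end{proof}

This contains \cite[Theorem 3.3]{WW}, where the last term is $O(\delta/\epsilon)$
rather than $O(\delta)$. That theorem is printed with $f$ continuous, but it involves
$\Delta f$ and is deduced from the bias theorem, which assumes $f\in C^3$.

\section{An example on the circle}\label{sec:example}

We show that $\omega_f(\epsilon)$ in \eqref{eq:var1} cannot be replaced by $\epsilon$
for all continuous $f$. The example is not used elsewhere. Take the unit circle with
uniform density, $\rho=-1$ and $\epsilon=n^{-1/4}$, so that $\delta/\epsilon\to0$.
Let $f$ be the square root of the arc distance to a fixed point $o$. By \eqref{eq:T},
$|T|,|T_n|\le\epsilon$, so $K$ and $K_n$ are both $1+O(\epsilon^2)$ on $B$.

With probability $\epsilon/\pi$, the point $x=x_1$ is within arc distance $\epsilon$
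of $o$. Condition on such an $x_1$. Then $f/\sqrt\epsilon$ is bounded on $B$, and its
variance under the uniform law on $B$ is bounded below. With probability tending to
one, $N\asymp n\epsilon$. Given $N$, the neighbors are independent and uniform on
$B$, and $Q_nf(x_1)-Qf(x_1)$ is the centered sample mean of $f$ plus
$O(\epsilon^{5/2})=O(n^{-5/8})$. By the Berry--Esseen theorem, its absolute value
exceeds $n^{-1/2}/C$ with conditional probability at least $1/2$. But
$\epsilon\delta=n^{-5/8}\sqrt{\log n}$. Any bound $O(\epsilon\delta)$ therefore fails
with probability at least $n^{-1/4}/C$, which exceeds $n^{-2}$ for large $n$.

\section{Conclusions and discussion}\label{sec:conclusion}

The local covariance matrix is badly conditioned, but LLE uses its regularized
inverse only through the values of an affine function on the neighborhood.
Proposition \ref{prop:key} controls those values directly, and this is enough for the
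whole pointwise theory. The stochastic error is governed by the residual of the local
fit, which explains the gain in Theorem \ref{thm:conv}. Balancing the two errors
there gives the rate $(\log n/n)^{1/(d+2)}$, against $(\log n/n)^{1/(d+4)}$ in
\cite{WW}. We have not considered manifolds with boundary or spectral convergence.

\appendix

\section{A technical lemma and the proof of Proposition \ref{prop:key}}\label{app:key}

We regard functions on $B$ as functions of the coordinate $s$. In the appendices,
$P$, $\nabla P$ and the derivatives of $f$ are evaluated at $x$.

\begin{lemma}\label{lem}
In the coordinate $s$ we have $U\subset B\subset(1+C\epsilon^2)U$. For bounded
measurable $h$ on $B$, we have $\int_U|h|\,ds\le C\mu(|h|)$ and
\begin{equation}\label{eq:mu}
\mu(h)=\int_Uh\,(P+\epsilon\nabla P\cdot s)\,ds+O(\epsilon^2\|h\|_\infty).
\end{equation}
\end{lemma}

\begin{proof}
Since $M$ is compact and embedded, each $y\in B$ is $\exp_xv$ with $|v|\le C\epsilon$.
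We have $|z|\le|v|$, and $|z|^2=|v|^2+O(|v|^4)$ because $\phi_1\perp\phi_2$. This
gives the inclusions. The volume density in normal coordinates is $1+O(|v|^2)$, so
$\mu$ has density $P+\epsilon\nabla P\cdot s+O(\epsilon^2)\ge1/C$ on $B$ with respect
to $ds$. Finally, $B\setminus U$ has $ds$-measure $O(\epsilon^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix an integer $m\ge\max\{3,\rho/2\}$ and let
$q(s)=a+\sum_{j=1}^m\epsilon^j\,b\cdot\phi_j(s)$. By \eqref{eq:taylor},
\[
\|\ell-q\|_\infty\le C\epsilon^{m+1}|b|\le C\sqrt\lambda\,|b|\le C\|\ell\| .
\]
By Lemma \ref{lem}, $\int_U\ell^2\,ds\le C\|\ell\|^2$. Hence
$\|q\|_{L^2(U)}\le C\|\ell\|$. All norms on the polynomials of degree at most $m$ in
$d$ variables are equivalent. So, in orthonormal coordinates on $T_xM$, every
coefficient of $q$ is $O(\|\ell\|)$. This bounds each homogeneous part of $q$ on
$2U\supset B$, and therefore also $\|\ell\|_\infty$.
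\end{proof}

\section{Proofs of Proposition \ref{prop:kernel} and Theorem \ref{thm:bias}}
\label{app:bias}

In this appendix the constants may depend on $x$ when $\rho>4$. With this convention,
\eqref{eq:tau} gives $\tau=O(1)$ for every $\rho$. Put $K_0(s)=1-\tau\cdot\phi_2(s)$,
an even function that is bounded on $B$. A homogeneous polynomial $h$ of degree $j$
satisfies
\begin{equation}\label{eq:polar}
\int_Uh\,ds=\frac{|S^{d-1}|}{d+j}\,\mathbb E_\theta h(\theta).
\end{equation}
Together with the definition of $\tau$, this gives
\begin{equation}\label{eq:model}
P\int_UK_0\phi_2\,ds
=\frac{P|S^{d-1}|}{2(d+2)}\Big(\mathfrak N_0-\frac2d\Lambda\tau\Big)
=\epsilon^{\rho-4}\tau .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
Since $\tau\perp T_xM$, the affine function $\tilde K=1-\epsilon^{-2}\tau\cdot z$
equals $K_0+O(\epsilon)$ on $B$. Write
\[
\ell=\tilde K-K=b\cdot z,\qquad b=T-\epsilon^{-2}\tau .
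\]
By Proposition \ref{prop:key}, it suffices to show that $\|\ell\|=O(\epsilon)$.

We first claim that
\begin{equation}\label{eq:b}
\epsilon^3|b|\le C\|\ell\| .
\end{equation}
If $\rho\le6$, this holds because $\epsilon^3\le\sqrt\lambda$. Under Condition
\ref{cond}, $T\in V_x$ by \eqref{eq:normal} and $\tau\in W_x\subset V_x$, so
$b\in V_x$. The map $b\mapsto\sum_{j\le3}\max_U|b\cdot\phi_j|$ is a norm on $V_x$, so
\eqref{eq:b} follows from Proposition \ref{prop:key}.

By Proposition \ref{prop:ridge}, $K$ is orthogonal to $\ell$. Using \eqref{eq:mu} and
$\|\ell\|_\infty\le C\|\ell\|$, we get
\[
\|\ell\|^2=\langle\tilde K,\ell\rangle
=P\int_UK_0\,\ell\,ds-\epsilon^{\rho-2}\tau\cdot b+O(\epsilon\|\ell\|).
\]
Insert $\ell=\sum_{j\le3}\epsilon^j\,b\cdot\phi_j+O(\epsilon^4|b|)$ in the integral.
The terms $j=1,3$ are odd and contribute zero. The term $j=2$ cancels
$-\epsilon^{\rho-2}\tau\cdot b$, by \eqref{eq:model}. The remainder is
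$O(\epsilon\|\ell\|)$, by \eqref{eq:b}. Hence $\|\ell\|^2\le C\epsilon\|\ell\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bias}]
Let $g=\nabla f\in T_xM$. Since $g\perp\phi_2$, we have
$g\cdot z=\epsilon\,g\cdot s+O(\epsilon^3)$ on $B$, and so
\[
f-f(x)=g\cdot z+\tfrac12\epsilon^2\,\nabla^2f(s,s)+O(\epsilon^3).
\]
Multiply by $K$ and integrate. By \eqref{eq:normal}, Proposition \ref{prop:kernel}
and \eqref{eq:mu},
\begin{equation}\label{eq:num}
\mu\big(K(f-f(x))\big)=\lambda\,g\cdot T
+\frac{\epsilon^2P}2\int_UK_0\,\nabla^2f(s,s)\,ds+O(\epsilon^3).
\end{equation}

To find $\lambda\,g\cdot T$, apply \eqref{eq:taylor} and \eqref{eq:mu} and discard the
odd terms:
\begin{gather*}
\mu(z)=O(\epsilon^2),\qquad
\mu(g\cdot z)=\sigma\epsilon^2\,g\cdot\nabla P+O(\epsilon^3),\\
\mu\big((g\cdot z)z\big)=\sigma P\epsilon^2g+O(\epsilon^4).
\end{gather*}
The inner product of $g$ with the equation $(\mu(zz^\top)+\lambda I)T=\mu(z)$ now reads
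\[
(\sigma P\epsilon^2+\lambda)\,g\cdot T
=\sigma\epsilon^2\,g\cdot\nabla P+O(\epsilon^3+\epsilon^4|T|).
\]
Multiply by $\gamma\le1$. Since
$\gamma|T|\le C\epsilon^{-2}\lambda|T|\le C\epsilon^{-2}|\mu(z)|\le C$, we obtain
\[
\lambda\,g\cdot T=\gamma\sigma\epsilon^2\,g\cdot\nabla P+O(\epsilon^3).
\]

Substitute this in \eqref{eq:num} and evaluate the integral by \eqref{eq:polar}:
\[
\mu\big(K(f-f(x))\big)=\frac{P|S^{d-1}|}d
\Big[\frac{\frac12\Delta f+\gamma\,g\cdot\nabla P/P}{d+2}
-\frac{d\,\tau\cdot\mathfrak H_f}{4(d+4)}\Big]\epsilon^2+O(\epsilon^3).
\]
In the same way,
\[
\mu(K)=P\int_UK_0\,ds+O(\epsilon)=\frac{P|S^{d-1}|}d\,D+O(\epsilon).
\]
By \eqref{eq:denom}, $D\ge1/C$. Dividing the last two displays proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:var}}\label{app:var}

We use Bernstein's inequality in the following form. If the $\xi_j$ are independent,
$|\xi_j|\le1$ and $\sum_j\mathbb E\xi_j^2\le v$, then for $t>0$,
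\[
\Pr\Big\{\Big|\sum_j(\xi_j-\mathbb E\xi_j)\Big|>t\Big\}
\le2\exp\Big(-\frac{t^2}{2v+4t/3}\Big).
\]
Condition on $x_k=x$, and let $h$ be a fixed function with $|h|\le1$ that vanishes
off $B$. Take $\xi_j=h(x_j)$ for $j\ne k$, $v=Cn\epsilon^d$, and
$t=\kappa\delta n\epsilon^d$ with a large constant $\kappa$. Since $\delta\to0$, the
right side is at most $2n^{-4}$ for large $n$. Also
$\mathbb E\mu_n(h)=(1-1/n)\mu(h)$ and $1/n\le\delta$. By scaling, each fixed bounded
$h$ on $B$ therefore satisfies
\begin{equation}\label{eq:bern}
|(\mu_n-\mu)(h)|\le C\delta\|h\|_\infty
\end{equation}
with conditional probability at least $1-2n^{-4}$.

Let $r=f-Rf$, and let $\psi_0,\dots,\psi_p$ be an orthonormal basis of the affine
functions for $\langle\cdot,\cdot\rangle$. These functions do not depend on the other
sample points, and $\|\psi_i\|_\infty\le C$ by Proposition \ref{prop:key}. Apply
\eqref{eq:bern} to all the products $\psi_i\psi_j$ and $r\psi_i$. Expanding in the
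basis, we get, for every affine $\ell$,
\begin{equation}\label{eq:event}
|(\mu_n-\mu)(\ell^2)|\le C\delta\|\ell\|^2,\qquad
|(\mu_n-\mu)(r\ell)|\le C\delta\|r\|_\infty\|\ell\| .
\end{equation}
The probability that \eqref{eq:event} fails for some $k$ is at most
$2(p+1)(p+2)n^{-3}$, which is less than $n^{-2}$ for large $n$. Assume from now on
that it holds.

For large $n$, the first bound gives $\|\ell\|_n^2\ge\frac12\|\ell\|^2$. Taking
$\ell=1$ shows that $\mu_n\ne0$, so the weights are defined. Let $e=R_nf-Rf$.
Subtracting the equations \eqref{eq:ridge} for $\mu_n$ and for $\mu$ gives
$\langle e,\ell\rangle_n=(\mu_n-\mu)(r\ell)$. With $\ell=e$,
\[
\tfrac12\|e\|^2\le\|e\|_n^2\le C\delta\|r\|_\infty\|e\| .
\]
Propositions \ref{prop:ridge} and \ref{prop:key} now yield
\[
|Q_nf(x)-Qf(x)|=|e(x)|\le C\|e\|\le C\delta\|r\|_\infty .
\]

It remains to bound $r$. For bounded $h$ we have
$\|Rh\|^2=\mu(h\,Rh)\le C\|h\|_\infty\|Rh\|$, so by Proposition \ref{prop:key},
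\begin{equation}\label{eq:stable}
\|h-Rh\|_\infty\le C\|h\|_\infty .
\end{equation}
Since $R$ fixes constants, taking $h=f-f(x)$ gives
$\|r\|_\infty\le C\omega_f(\epsilon)$. This proves \eqref{eq:var1}.

If $f\in C^2(M)$, let $g=\nabla f$ and $L=f(x)+g\cdot z$, so that
$\|f-L\|_\infty\le C\epsilon^2$. Write $\ell=L-RL=a+b\cdot z$. By \eqref{eq:ridge}, and
by the term $j=1$ of Proposition \ref{prop:key}, which applies because $g\in T_xM$,
\[
\|\ell\|^2=\langle L,\ell\rangle-\mu(L\ell)=\lambda\,g\cdot b
\le C\lambda\epsilon^{-1}\|\ell\| .
\]
Hence $\|L-RL\|_\infty\le C\epsilon^{\rho-1}$. Adding \eqref{eq:stable} for $h=f-L$
gives $\|r\|_\infty\le C(\epsilon^2+\epsilon^{\rho-1})$, which proves
\eqref{eq:var2}. \qed

\section{Comparison with the three cases of Wu and Wu}\label{app:cases}

This appendix translates between the two formulations. The cases in
\cite[Condition 3.1]{WW} are defined through the coefficients of the expansion
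\[
\mu(zz^\top)=\sigma P\epsilon^2
\big(M^{(0)}+\epsilon^2M^{(2)}+\epsilon^4M^{(4)}+o(\epsilon^4)\big),
\]
where $M^{(0)}$ is the projection onto $T_xM$. The normal part of $z$ is
$\epsilon^2\phi_2+O(\epsilon^3)$. By \eqref{eq:mu} and \eqref{eq:polar}, the normal
block of $M^{(2)}$ is therefore $\Lambda$. Let $\Pi$ be the orthogonal projection onto
$(T_xM\oplus W_x)^\perp$. Each case implies Condition \ref{cond}:

\begin{itemize}
\item In Case 0, $\mu(zz^\top)$ has rank $d$. Near $x$, $M$ then lies in an affine
$d$-plane, which must be $x+T_xM$.
\item In Case 1, $\Lambda$ is invertible on the normal space, so $V_x=\R^p$.
\item In Case 2, $A=\Pi(M^{(4)}-2M^{(2)}M^{(0)}M^{(2)})\Pi$ is invertible on the range
of $\Pi$. Suppose that $b\perp V_x$. Then $\Pi b=b$ and $b\cdot z=O(\epsilon^4)$,
while $\Pi z=O(\epsilon^3)$. Thus $\mu(zz^\top)b=O(\epsilon^5)$ and
$\Pi\mu(zz^\top)b=O(\epsilon^7)$. Comparing coefficients gives $M^{(2)}b=0$ and
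$\Pi M^{(4)}b=0$. Hence $Ab=0$, so $b=0$ and $V_x=\R^p$.
\end{itemize}

Finally, let $e_{d+1},\dots,e_p$ be an orthonormal basis of the normal space with
$\Lambda e_i=\lambda_i^{(2)}e_i$, as in \cite{WW}. Since $\mathfrak N_0\in W_x$, we
have $\mathfrak N_0\cdot e_i=0$ whenever $\lambda^{(2)}_i=0$. So for every $u\in\R^p$,
\[
\tau\cdot u=\sum_{i:\,\lambda_i^{(2)}\neq0}
\frac{(\mathfrak N_0\cdot e_i)(u\cdot e_i)}
{\frac2d\lambda_i^{(2)}+\frac{2(d+2)}{P|S^{d-1}|}\epsilon^{\rho-4}},
\qquad\text{and also}\qquad
\frac\gamma P=\frac1P-\frac1{P+\frac{d(d+2)}{|S^{d-1}|}\epsilon^{\rho-2}} .
\]
The sum is empty in Case 0, runs over $d<i\le p$ in Case 1, and runs over
$d<i\le p-l$ in Case 2, where $l$ is the rank of $\Pi$. Taking $u=\mathfrak N_0$ and
$u=\mathfrak H_f$ turns the coefficients of Theorem \ref{thm:bias} into those of
\cite[Theorem 3.2]{WW}.

\end{document}
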